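\documentclass[a4paper]{amsart}

\usepackage[a4paper,width={16cm},left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cC}{\mathcal{C}_\Omega}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[A short proof of boundary asymptotics]
{A short proof of boundary asymptotics and strong unique continuation
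for the spectral fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of De Luca, Felli and Siclari: at a
$C^{1,1}$ boundary point, every non trivial solution of a Schr\"odinger
equation for the spectral fractional Laplacian has a unique, non zero,
homogeneous blow-up of integer degree. A one-sided domain variation, made in
the original coordinates, shows that the extension of the solution vanishes to
finite order. A linear recurrence for its dyadic rescalings then produces the
asymptotic profile. Neither step uses boundary regularity theory or a
compactness argument.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper concerns the behaviour near a boundary point of the solutions to
\begin{equation}\label{eq}
(-\Delta)^s u=hu\quad\text{in }\Omega,
\end{equation}
where $s\in(0,1)$, $N>2s$, $\Omega\subset\R^N$ is a bounded Lipschitz domain
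(in particular, connected), $(-\Delta)^s$ is the spectral power of the
Dirichlet Laplacian, and
\begin{equation}\label{hyp-h}
h\in W^{1,p}(\Omega)\quad\text{for some }p\in\big(\tfrac N{2s},\infty\big).
\end{equation}
De Luca, Felli and Siclari \cite{DFS} determined the asymptotic profiles of
such solutions at $C^{1,1}$ boundary points, and deduced strong unique
continuation from the boundary. Our purpose is to prove their theorems, under
the same assumptions, by a shorter and more elementary argument.

At interior points, unique continuation for fractional equations was studied in
\cite{FF,Yu} with the frequency function of Almgren and Garofalo--Lin
\cite{GL}, and in \cite{Ru,Pr} with Carleman estimates. At boundary points,
the restricted fractional Laplacian is treated in \cite{DFV22}, and the Neumann
and Robin spectral operators in the recent paper \cite{DFV26}, which follows
the plan of \cite{DFS}. That plan starts from a special diffeomorphism, which
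straightens the boundary so that the extended equation has Lipschitz
coefficients after a reflection. A Pohozaev identity is then obtained from the
second order regularity theory of \cite{FS}. Normalized blow-ups are shown to
converge strongly along subsequences to homogeneous solutions, whose degrees
are integers by the smoothness theorem of \cite{STV}. Finally, an analysis of
Fourier coefficients proves that the limit is unique and that the normalization
is asymptotic to a power.

We replace all of this by two independent steps.

The first step shows only that the extension $U$ of $u$ does not vanish to
infinite order. In small balls $U$ minimizes its energy. If a vector field
points out of the domain, composing $U$ with its flow gives a competitor for
positive times. The resulting one-sided derivative is a Pohozaev
\emph{inequality}, valid for $H^1$ solutions, and its sign is the one needed to
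bound a frequency function. The equation is neither transformed nor reflected.

The second step shows that a solution of finite vanishing order has a leading
term. After a shear, the dyadic rescalings $w_j$ of $U$ satisfy
\[
w_{j+1}=Tw_j+O(2^{-\delta j}\norm{w_j})
\]
in a fixed Hilbert space, where $T$ is diagonal and multiplies homogeneous
polynomial solutions of degree $m$ by $2^{-m}$. Summing two geometric series
gives at once the existence, uniqueness and non triviality of the profile, and
the fact that its degree is an integer.

The ingredients have a history, and our contribution lies in the way they are
combined. Deforming the balls so that the domain becomes star-shaped is the
idea of Adolfsson--Escauriaza \cite{AE} and Kukavica--Nystr\"om \cite{KN}. We
implement it with a distorted distance $d$ and the field
$d\nabla d/|\nabla d|^2$, as De Lellis, De Philippis, Hirsch and Massaccesi do
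in \cite{DDHM}. Cut-offs of the form $(r^2-|z|^2)^+$ in the frequency are taken
from Kukavica \cite{Ku}, see also \cite{BG}. For the derivation of Pohozaev
identities from domain variations see \cite{Wa}. The principle that finite
vanishing order implies a polynomial leading term goes back to Bers \cite{Be}
and Han \cite{Han}. For harmonic functions at the boundary it is developed in
\cite{KZ,KL} and in \cite[Section 4]{Li}, whose division of the proof into two
steps is the closest to ours. Our treatment of the recurrence is the classical
one for difference equations of Poincar\'e--Perron type, see \cite{Co}.

We now describe the functional setting. Let $\{\varphi_k\}$ be an orthonormal
basis of $L^2(\Omega)$ made of Dirichlet eigenfunctions of $-\Delta$, with
eigenvalues $\nu_k$. The space $\mathbb H^s(\Omega)$ consists of the
$v\in L^2(\Omega)$ with $(v,v)_{\mathbb H^s(\Omega)}<\infty$, where
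\[
(v_1,v_2)_{\mathbb H^s(\Omega)}:=\sum_k\nu_k^s\,
(v_1,\varphi_k)_{L^2(\Omega)}(v_2,\varphi_k)_{L^2(\Omega)}.
\]
A weak solution to \eqref{eq} is a function $u\in\mathbb H^s(\Omega)$ with
$(u,\phi)_{\mathbb H^s(\Omega)}=\int_\Omega hu\phi\,dx$ for all
$\phi\in C^\infty_c(\Omega)$.

We write $z=(x,t)=(x',x_N,t)\in\R^{N-1}\times\R\times\R$. The balls of radius
$r$ centred at the origin in $\R^{N+1}$ and $\R^N$ are $B_r$ and $B_r'$, and
$B_r^+:=B_r\cap\{t>0\}$. For an open set $E\subset\R^{N+1}_+:=\{t>0\}$, let
$H^1(E,t^{1-2s})$ be the space of $V\in W^{1,1}_{\rm loc}(E)$ with
$\int_Et^{1-2s}(V^2+|\nabla V|^2)\,dz<\infty$. On the cylinder
$\cC:=\Omega\times(0,\infty)$, let $H^1_{0,L}(\cC,t^{1-2s})$ be the closure in
this space of the functions in $C_c^\infty(\overline{\cC})$ which vanish on
$\partial\Omega\times[0,\infty)$. By the extension theorem
\cite{CDDS,CSt,ST}, there is a constant $\kappa>0$ such that every weak
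solution $u$ to \eqref{eq} is the trace on $\Omega\times\{0\}$ of a function
$U\in H^1_{0,L}(\cC,t^{1-2s})$ satisfying
\begin{equation}\label{ext}
\int_{\cC}t^{1-2s}\nabla U\cdot\nabla V\,dz
=\kappa\int_\Omega h\,\Tr U\,\Tr V\,dx
\quad\text{for all }V\in H^1_{0,L}(\cC,t^{1-2s}).
\end{equation}
We always extend $u$ by zero to $\R^N$ and $U$ by zero to $\R^{N+1}_+$.

Let $\partial\Omega$ be a $C^{1,1}$ graph near a point $x_0$. As in \cite{DFS},
we choose coordinates in which $x_0=0$ and, for some $R>0$,
\begin{equation}\label{hyp-g}
\Omega\cap B_R'=\{x\in B_R':x_N<g(x')\},\qquad
g\in C^{1,1}(\R^{N-1}),\quad g(0)=0,\quad\nabla g(0)=0.
\end{equation}
If $N=1$, the variable $x'$ is absent and $g=0$.

The profiles are described by an eigenvalue problem on the half-sphere
$\mathbb S^+:=\partial B_1\cap\{t>0\}$. Let
$H^1_{\rm odd}(\mathbb S^+,\theta_{N+1}^{1-2s})$ consist of the functions which
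are odd in $\theta_N$ and belong to the completion of
$C^\infty(\overline{\mathbb S^+})$ in the $H^1$ norm with weight
$\theta_{N+1}^{1-2s}$. A non zero element $Y$ of this space is an eigenfunction
with eigenvalue $\Lambda$ if
\begin{equation}\label{eig}
\int_{\mathbb S^+}\theta_{N+1}^{1-2s}\nabla_{\mathbb S}Y\cdot
\nabla_{\mathbb S}\psi\,dS
=\Lambda\int_{\mathbb S^+}\theta_{N+1}^{1-2s}Y\psi\,dS
\quad\text{for all }\psi\in H^1_{\rm odd}(\mathbb S^+,\theta_{N+1}^{1-2s}).
\end{equation}
A hat denotes multiplication by the characteristic function of $\{x_N<0\}$.
Thus $\widehat Y=Y$ where $\theta_N<0$, and $\widehat Y=0$ elsewhere.

The following statements are Theorems 1.2 and 1.3 and Corollary 1.4 of
\cite{DFS}.

\begin{theorem}\label{thm-u}
Assume \eqref{hyp-h} and \eqref{hyp-g}, and let $u$ be a non trivial weak
solution to \eqref{eq}. Then there are an integer $m_0\ge1$, odd if $N=1$, and
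an eigenfunction $Y$ of \eqref{eig} with eigenvalue $m_0^2+m_0(N-2s)$, such
that
\[
\la^{-m_0}u(\la x)\to|x|^{m_0}\,\widehat Y\Big(\frac x{|x|},0\Big)
\quad\text{in }H^s(B_1')\text{ as }\la\to0^+.
\]
The limit is not identically zero.
\end{theorem}

\begin{theorem}\label{thm-U}
Assume \eqref{hyp-h} and \eqref{hyp-g}, and let
$U\in H^1_{0,L}(\cC,t^{1-2s})$ be a non trivial solution to \eqref{ext}. Then
there are an integer $m_0\ge1$, odd if $N=1$, and an eigenfunction $Y$ of
\eqref{eig} with eigenvalue $m_0^2+m_0(N-2s)$, such that
\[
\la^{-m_0}U(\la z)\to|z|^{m_0}\,\widehat Y\Big(\frac z{|z|}\Big)
\quad\text{in }H^1(B_1^+,t^{1-2s})\text{ as }\la\to0^+.
\]
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{hyp-h} and \eqref{hyp-g}, and let $u$ and $U$ be weak solutions
to \eqref{eq} and \eqref{ext} respectively.
\begin{itemize}
\item[(i)] If $u(x)=O(|x|^k)$ as $x\to0$ for every $k\in\mathbb N$, then
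$u\equiv0$.
\item[(ii)] If $U(z)=O(|z|^k)$ as $z\to0$ for every $k\in\mathbb N$, then
$U\equiv0$.
\end{itemize}
\end{corollary}

Section \ref{sec-prel} lists the standard facts we use. Section
\ref{sec-field} introduces the vector field, with which the first step is
carried out in Section \ref{sec-mon}. The second step occupies Section
\ref{sec-blow}, and the main results follow in Section \ref{sec-main}. The
elementary properties of polynomial solutions are proved in Appendix
\ref{app}.

\section{Notations and preliminaries}\label{sec-prel}

From now on $U$ is a non trivial solution to \eqref{ext}. We extend $\kappa h$
to a function $q\in W^{1,p}(\R^N)$ and set
\[
d\omega:=t^{1-2s}\,dz,\qquad n:=N+2-2s,\qquad
\delta:=\min\Big\{1,2s-\frac Np\Big\}>0.
\]
Unless a domain is indicated, integrals in $d\omega$ or $dz$ are over
$\R^{N+1}_+$ and integrals in $dx$ are over $\R^N$. In the latter, functions of
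$z$ stand for their traces. The Jacobian matrix of a map $\Psi$ is $J_\Psi$,
and $e_N\in\R^{N+1}$ is the unit vector in the direction of $x_N$. Positive
constants $c,C$, and those implicit in $O(\cdot)$, may depend on the data and
on $U$, but not on the scales $r$, $\la$, $2^{-j}$.

Apart from the extension theorem, we rely on the following standard facts.
\begin{itemize}
\item[(a)] If $E$ is a half-ball or the half-space, $C_c^\infty(\overline E)$
is dense in $H^1(E,t^{1-2s})$, see \cite{Kuf,Ch}.
\item[(b)] The trace is continuous from $H^1(B_1^+,t^{1-2s})$ to $H^s(B_1')$,
and $H^s(B_1')$ embeds continuously in $L^{2N/(N-2s)}(B_1')$, see
\cite{JLX,DPV}.
\item[(c)] Weak solutions to elliptic equations with analytic coefficients are
analytic in the interior. Since $\cC$ is connected, $U$ therefore does not
vanish identically on any non empty open subset of $\cC$.
\end{itemize}

\begin{lemma}\label{lem-ineq}
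Let $V_1,V_2\in H^1(B_r^+,t^{1-2s})$, and suppose that each of them vanishes
either in $\{x_N>0\}$ or near $\partial B_r$. Then, for every $f\in L^p(\R^N)$,
\begin{gather}
\int_{B_r^+}V_1^2\,d\omega\le4r^2\int_{B_r^+}|\nabla V_1|^2\,d\omega,
\label{poinc}\\
\int_{B_r'}|fV_1V_2|\,dx\le Cr^{2s-\frac Np}\norm f_{L^p(\R^N)}
\norm{\nabla V_1}_{L^2(B_r^+,\omega)}\norm{\nabla V_2}_{L^2(B_r^+,\omega)}.
\label{form}
\end{gather}
\end{lemma}

\begin{proof}
On almost every chord of $B_r^+$ parallel to $e_N$, the function $V_1$ is
absolutely continuous and has a zero, while the weight is constant. So
\eqref{poinc} follows from the one-dimensional Poincar\'e inequality. For
$r=1$, \eqref{form} follows from H\"older's inequality, (b) and \eqref{poinc},
because $\frac1p+\frac{N-2s}N<1$. The general case is obtained by scaling.
\end{proof}

We call $V\in H^1(\R^{N+1}_+,t^{1-2s})$ \emph{admissible} if it vanishes a.e.\
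outside $\cC$ and outside a compact subset of $B_R$. Such a function belongs to
$H^1_{0,L}(\cC,t^{1-2s})$. Indeed, by \eqref{hyp-g} its translates
$V(\cdot+\tau e_N)$ are supported away from $\partial\Omega\times[0,\infty)$
for small $\tau>0$, and they converge to $V$ as $\tau\to0^+$. Letting
\[
Q(V_1,V_2):=\int\nabla V_1\cdot\nabla V_2\,d\omega-\int qV_1V_2\,dx,
\qquad Q(V):=Q(V,V),
\]
we thus have
\begin{equation}\label{weak}
Q(U,V)=0\quad\text{for every admissible }V.
\end{equation}
We fix a small radius $r_0\in(0,1)$, which will be decreased finitely many
times. By \eqref{form} and \eqref{weak}, every admissible $V$ supported in
$B_{2r_0}$ satisfies
\begin{equation}\label{min}
Q(U+V)-Q(U)=Q(V)\ge\frac12\int|\nabla V|^2\,d\omega\ge0.
\end{equation}

\section{Bending the radial field}\label{sec-field}

The field $z$ need not point out of $\cC$, but it fails to do so only by
$O(|z|^2)$. Let $K>0$ be a Lipschitz constant for $\nabla g$ on $\{|x'|\le R\}$
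and choose $\rho\in(0,R)$ with $e^{K\rho}<2$. On $\overline{B_\rho}$ we define
the smooth functions
\[
\sigma:=|z|^2e^{2Kx_N},\qquad b:=\frac1{|e_N+Kz|^2},\qquad
X:=b\,\big(z+K|z|^2e_N\big),\qquad\mu:=\frac{e^{2Kx_N}}b.
\]
We also set $G(z):=x_N-g(x')$, so that $\cC\cap B_\rho=\{G<0\}\cap B_\rho^+$.

\begin{proposition}\label{prop-X}
In $B_\rho$ we have
\begin{gather}
\nabla\sigma=2\mu X,\qquad X\cdot\nabla\sigma=2\sigma,\label{X1}\\
X_{N+1}=bt,\qquad X\cdot\nabla G\ge bG,\label{X2}
\end{gather}
and in $B_\rho^+$ we have
\begin{equation}\label{X3}
J_X=\Id+O(|z|),\qquad
\frac{\dive(t^{1-2s}X)}{t^{1-2s}}=n+O(|z|),\qquad
\frac{\dive(t^{1-2s}\mu X)}{t^{1-2s}\mu}=n+O(|z|).
\end{equation}
\end{proposition}

\begin{proof}
The identities \eqref{X1} follow from
$\nabla\sigma=2e^{2Kx_N}(z+K|z|^2e_N)$ and
$\big|z+K|z|^2e_N\big|^2=|z|^2/b$. The formula for $X_{N+1}$ is clear. Taylor's
formula at $x'$ gives $|g(x')-x'\cdot\nabla g(x')|\le K|x'|^2$, whence
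\[
b^{-1}X\cdot\nabla G=G+\big(g(x')-x'\cdot\nabla g(x')\big)+K|z|^2\ge G.
\]
Finally, \eqref{X3} holds because $b$ and $\mu$ are smooth and equal to $1$ at
the origin, and $\dive(t^{1-2s}X)=t^{1-2s}(\dive X+(1-2s)b)$.
\end{proof}

We assume $2r_0<\rho$. For $r\in(0,r_0]$, let
\[
\zeta=\zeta_r:=(r^2-\sigma)^+\quad\text{in }B_\rho,\qquad
\zeta:=0\quad\text{outside }B_\rho.
\]
This function has compact support in $B_{2r}$ and is positive near the origin,
and $\zeta^2$ is of class $C^1$. On $\{\zeta>0\}$ we have
$\partial_r\zeta=2r$ and, by \eqref{X1}, $X\cdot\nabla\zeta=-2\sigma$ and
$|\nabla\zeta|^2=4\mu\sigma$. Hence, almost everywhere,
\begin{equation}\label{zeta}
\nabla(\zeta^2)=-4\mu\zeta X,\qquad
X\cdot\nabla\zeta=2\zeta-r\,\partial_r\zeta,\qquad
|\nabla\zeta|^2\le2r\mu\,\partial_r\zeta.
\end{equation}

\section{The monotonicity formula}\label{sec-mon}

For $r\in(0,r_0]$, the height and the energy of $U$ are
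\[
H(r):=\int\mu\zeta U^2\,d\omega,\qquad
D(r):=\int\zeta^2|\nabla U|^2\,d\omega-\int q\zeta^2U^2\,dx.
\]
Since the level sets of $\sigma$ are negligible, both functions are of class
$C^1$ and can be differentiated under the integral sign. Moreover $H'\ge0$, and
$H>0$ by (c).

\begin{proposition}\label{prop-H}
For $r\in(0,r_0]$ we have
\begin{gather}
D=4\int\mu\zeta U\,(X\cdot\nabla U)\,d\omega,\label{D}\\
rH'=\tfrac12D+(n+2+O(r))H,\label{H'}\\
\int\zeta^2|\nabla U|^2\,d\omega
+r^{-\delta}\int(|q|+|\nabla q|)\zeta^2U^2\,dx\le CrH'.\label{err}
\end{gather}
In particular $|D|\le CrH'$.
\end{proposition}

\begin{proof}
In view of \eqref{zeta}, identity \eqref{D} is the equation
$Q(U,\zeta^2U)=0$. By \eqref{zeta} and an integration by parts,
\[
rH'=2H-\int\mu U^2\,X\cdot\nabla\zeta\,d\omega
=2H+\int\zeta\,\dive\big(t^{1-2s}\mu U^2X\big)\,dz.
\]
There is no boundary term when $U$ is smooth, because
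$t^{1-2s}X_{N+1}=O(t^{2-2s})$, and the general case follows from (a). Now
\eqref{X3} and \eqref{D} give \eqref{H'}.

Next, \eqref{min}, \eqref{weak} and \eqref{zeta} yield
\[
\frac12\int|\nabla(\zeta U)|^2\,d\omega\le Q(\zeta U)
=Q(U,\zeta^2U)+\int U^2|\nabla\zeta|^2\,d\omega
=\int U^2|\nabla\zeta|^2\,d\omega\le2rH'.
\]
This bounds the first term in \eqref{err}, since
$\zeta\nabla U=\nabla(\zeta U)-U\nabla\zeta$. It also bounds the second, by
\eqref{form} applied in $B_{2r}^+$ with $V_1=V_2=\zeta U$.
\end{proof}

The next Pohozaev-type inequality is the heart of the first step.

\begin{proposition}\label{prop-poh}
For $r\in(0,r_0]$ we have
\begin{equation}\label{poh}
rD'\ge(n+2)D+8\int\mu\zeta\,(X\cdot\nabla U)^2\,d\omega-Cr^{1+\delta}H'.
\end{equation}
\end{proposition}

\begin{proof}
Fix $r$ and let $\Psi_\tau$ be the flow of the $C^1$ field $Z:=\zeta^2X$, which
has compact support in $B_{2r}$. By \eqref{X2}, along the trajectories in
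$B_{2r}$ we have
\[
\frac{dt}{d\tau}=\zeta^2b\,t,\qquad\frac{dG}{d\tau}\ge\zeta^2b\,G.
\]
The first relation shows that $\Psi_\tau$ preserves $\R^{N+1}_+$ and its
boundary, and changes $t$ by a factor bounded above and below. The second shows
that the condition $G\ge0$ is preserved forward in time. Hence, for $\tau\ge0$,
the function $U\circ\Psi_\tau$ vanishes outside $\cC$, and
$U\circ\Psi_\tau-U$ is admissible. By \eqref{min},
\begin{equation}\label{onesided}
Q(U\circ\Psi_\tau)\ge Q(U)\quad\text{for all }\tau\ge0.
\end{equation}
A change of variables moves all the dependence on $\tau$ to the coefficients.
Denoting by $\Psi'_\tau$ the restriction of $\Psi_\tau$ to $\R^N\times\{0\}$,
we have
\[
Q(U\circ\Psi_\tau)=\int(t\circ\Psi_{-\tau})^{1-2s}\,
\big|J_{\Psi_{-\tau}}^{-T}\nabla U\big|^2\det J_{\Psi_{-\tau}}\,dz
-\int(q\circ\Psi'_{-\tau})\,U^2\det J_{\Psi'_{-\tau}}\,dx.
\]
As $\tau\to0$, the expansions $J_{\Psi_{-\tau}}=\Id-\tau J_Z+o(\tau)$ and
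$(t\circ\Psi_{-\tau})/t=1-\tau\zeta^2b+o(\tau)$ hold uniformly. Moreover
$q\circ\Psi'_{-\tau}=q-\tau Z\cdot\nabla q+o(\tau)$ in $L^p(\R^N)$, while
$(\Tr U)^2\in L^{p/(p-1)}(\R^N)$ by (b). We may therefore differentiate at
$\tau=0$, and \eqref{onesided} gives
\begin{equation}\label{inner}
0\le2\int J_Z\nabla U\cdot\nabla U\,d\omega
-\int|\nabla U|^2\dive(t^{1-2s}Z)\,dz+\int U^2\dive_x(qZ)\,dx.
\end{equation}
By \eqref{zeta} we have $X\cdot\nabla(\zeta^2)=4\zeta^2-r\partial_r(\zeta^2)$.
Together with \eqref{X3} and the first identity in \eqref{zeta}, this gives
\begin{align*}
J_Z\nabla U\cdot\nabla U&=(1+O(r))\,\zeta^2|\nabla U|^2
-4\mu\zeta\,(X\cdot\nabla U)^2,\\
\dive(t^{1-2s}Z)&=t^{1-2s}\big((n+4+O(r))\,\zeta^2-r\partial_r(\zeta^2)\big),\\
\dive_x(qZ)&=-q\,r\partial_r(\zeta^2)+O(|q|+|\nabla q|)\,\zeta^2 .
\end{align*}
When we insert these expressions in \eqref{inner}, the terms containing
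$\partial_r(\zeta^2)$ add up to $rD'$, and we obtain
\[
0\le rD'-(n+2)D-8\int\mu\zeta\,(X\cdot\nabla U)^2\,d\omega
+Cr\int\zeta^2|\nabla U|^2\,d\omega+C\int(|q|+|\nabla q|)\zeta^2U^2\,dx.
\]
By \eqref{err}, the last two terms are at most $Cr^{1+\delta}H'$.
\end{proof}

\begin{proposition}\label{prop-finite}
There exist $c,k>0$ such that
\begin{equation}\label{finite}
\int_{B_r^+}U^2\,d\omega\ge cr^k\quad\text{for all }r\in(0,r_0].
\end{equation}
\end{proposition}

\begin{proof}
Consider the shifted frequency function
\[
\cN:=\frac D{2H}+n+3.
\]
If $r_0$ is small, \eqref{H'} gives $0\le rH'/H<\cN$. By \eqref{D} and the
Cauchy--Schwarz inequality,
\[
8\int\mu\zeta\,(X\cdot\nabla U)^2\,d\omega\ge\frac{D^2}{2H}.
\]
Hence \eqref{poh}, \eqref{H'} and the bound $|D|\le CrH'$ imply
\begin{align*}
2r\cN'=\frac{rD'}H-\frac DH\,\frac{rH'}H
&\ge\frac DH\Big(n+2+\frac D{2H}-\frac{rH'}H\Big)-Cr^\delta\,\frac{rH'}H\\
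&\ge-Cr\,\frac{|D|}H-Cr^\delta\,\frac{rH'}H\ge-Cr^\delta\cN.
\end{align*}
Thus $e^{Cr^\delta}\cN(r)$ is non decreasing for a suitable $C$, and $\cN\le k$
on $(0,r_0]$ for some $k>0$. Integrating $rH'/H\le k$ we find
$H(r)\ge H(r_0)(r/r_0)^k$. Since $H(r)\le C\int_{B_{2r}^+}U^2\,d\omega$, the
claim follows.
\end{proof}

\section{The blow-up analysis}\label{sec-blow}

Of the previous section we retain only \eqref{finite}. Consider the shear
\[
\Phi(z):=z+g(x')e_N,
\]
which preserves $t$ and the measures $d\omega$ and $dx$, and let
\[
W:=U\circ\Phi,\qquad W_\la(z):=W(\la z).
\]
If $r_0$ is small, both $\Phi$ and $\Phi^{-1}$ map $B_r$ into $B_{2r}$ for all
$r\le r_0$. So, for $\la\le r_0$, the function $W_\la$ belongs to
\[
\cV:=\{V\in H^1(B_1^+,t^{1-2s}):V=0\text{ a.e. in }\{x_N>0\}\}.
\]
We endow $\cV$ with the scalar product
$\langle V_1,V_2\rangle:=\int_{B_1^+}\nabla V_1\cdot\nabla V_2\,d\omega$. By
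\eqref{poinc}, the associated norm $\norm{\cdot}$ is equivalent to that of
$H^1(B_1^+,t^{1-2s})$. The dilations $S_\tau V:=V(\tau\,\cdot)$ are bounded on
$\cV$, uniformly for $\tau\in[\frac12,1]$.

Let $\cP$ be the space of polynomials in $z$ which are odd in $x_N$ and even in
$t$. The operator
\[
L:=t^{2s-1}\dive(t^{1-2s}\nabla\,\cdot\,)=\Delta+\frac{1-2s}t\,\partial_t
\]
maps $\cP$ into itself and lowers degrees by two. For $m\ge1$, let $\cP_m$ be
the space of all $P\in\cP$ which are homogeneous of degree $m$ and satisfy
$LP=0$. By Proposition \ref{prop-dec} in the appendix, $\cV$ is the orthogonal
sum
\begin{equation}\label{dec}
\cV=\cV_*\oplus\bigoplus_{m\ge1}\cV_m,\qquad
\cV_*:=\overline{\{(1-|z|^2)\widehat F:F\in\cP\}},\qquad
\cV_m:=\{\widehat P:P\in\cP_m\}.
\end{equation}
Let $\Pi_*$ be the orthogonal projection onto $\cV_*$. The equation for $U$
says that $W_\la$ is almost orthogonal to this subspace.

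\begin{proposition}\label{prop-almost}
For $\la\in(0,r_0]$ we have $\norm{\Pi_*W_\la}\le C\la^\delta\norm{W_\la}$.
\end{proposition}

\begin{proof}
Let $\phi:=(1-|z|^2)^+\widehat F$ with $F\in\cP$. The Lipschitz function
$z\mapsto\phi(\la^{-1}\Phi^{-1}(z))$ is admissible. Using it in \eqref{weak}
and changing variables, we get
\[
\int_{B_1^+}A(\la x')\nabla W_\la\cdot\nabla\phi\,d\omega
=\la^{2s}\int_{B_1'}q(\Phi(\la x,0))\,W_\la\,\phi\,dx,
\]
where $A:=J_\Phi^{-1}J_\Phi^{-T}=\Id+O(|x'|)$. The $L^p$ norm of
$q(\Phi(\la\,\cdot,0))$ equals $\la^{-N/p}\norm q_{L^p(\R^N)}$. Hence
\eqref{form} gives
\[
|\langle W_\la,\phi\rangle|\le C\big(\la+\la^{2s-\frac Np}\big)
\norm{W_\la}\norm\phi,
\]
with $C$ independent of $\phi$. Such functions $\phi$ are dense in $\cV_*$ by
definition.
\end{proof}

\begin{theorem}\label{thm-W}
There exist $m_0\ge1$ and $P\in\cP_{m_0}\setminus\{0\}$ such that
$\la^{-m_0}W_\la\to\widehat P$ in $\cV$ as $\la\to0^+$.
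\end{theorem}

\begin{proof}
Let $T$ be the bounded operator on $\cV$ which equals $2^{-m}\Id$ on $\cV_m$
and $0$ on $\cV_*$. By homogeneity $T=S_{1/2}$ on each $\cV_m$, so
$S_{1/2}=T+S_{1/2}\Pi_*$. For large $j$, let $w_j:=W_{2^{-j}}$. Then
$w_{j+1}=S_{1/2}w_j$, and Proposition \ref{prop-almost} gives
\begin{equation}\label{rec}
w_{j+1}=Tw_j+f_j,\qquad\norm{f_j}\le C2^{-\delta j}\norm{w_j}.
\end{equation}
Define
\[
\gamma:=\sup\{\beta\in\R:\norm{w_j}=O(2^{-\beta j})\text{ as }j\to\infty\}.
\]
We have $\gamma>-\infty$ because $S_{1/2}$ is bounded. We have $\gamma<+\infty$
because, by \eqref{finite} and \eqref{poinc},
\[
c\,(\la/2)^k\le\int_{B_{\la/2}^+}U^2\,d\omega\le\int_{B_\la^+}W^2\,d\omega
\le4\la^n\norm{W_\la}^2 .
\]
Fix a non integer $\beta\in(\gamma,\gamma+\delta)$. Since
$\beta-\delta<\gamma$, \eqref{rec} implies $\norm{f_j}=O(2^{-\beta j})$.

Let $\Pi$ be the orthogonal projection onto $\bigoplus_{1\le m<\beta}\cV_m$. It
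commutes with $T$ and, as $\beta$ is not an integer, there is $\eta\in(0,1)$
such that
\[
\norm T\le\eta\,2^{-\beta}\ \text{ on the kernel of }\Pi,\qquad
\norm{T^{-1}}\le\eta\,2^{\beta}\ \text{ on the range of }\Pi.
\]
By the first bound, the numbers $y_j:=2^{\beta j}\norm{w_j-\Pi w_j}$ satisfy
$y_{j+1}\le\eta y_j+C$, so they are bounded. By the second, the increments
$T^{-j-1}\Pi f_j$ of the sequence $T^{-j}\Pi w_j$ are $O(\eta^j)$. This
sequence therefore converges to some $v=\sum_{1\le m<\beta}\widehat P_m$, with
$P_m\in\cP_m$, and
\[
\norm{\Pi w_j-T^jv}=\Big\lVert\sum_{i\ge j}T^{j-i-1}\Pi f_i\Big\rVert
\le C\sum_{i\ge j}(\eta\,2^\beta)^{i+1-j}\,2^{-\beta i}=O(2^{-\beta j}).
\]
Adding the two components, we obtain
\[
w_j=\sum_{1\le m<\beta}2^{-mj}\widehat P_m+O(2^{-\beta j})\quad\text{in }\cV.
\]
Since $\beta>\gamma$, at least one $P_m$ is not zero. Let $m_0$ be the least
such index and $P:=P_{m_0}$. Then $2^{m_0j}w_j\to\widehat P$. Finally, writing
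$\la=\tau2^{-j}$ with $\tau\in(\frac12,1]$, we have
\[
\la^{-m_0}W_\la-\widehat P
=\tau^{-m_0}S_\tau\big(2^{m_0j}w_j-\widehat P\big)\to0
\quad\text{as }\la\to0^+.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-U}]
Let $m_0$ and $P$ be given by Theorem \ref{thm-W}, and let
$Y:=P|_{\mathbb S^+}$, so that $\widehat P(z)=|z|^{m_0}\widehat Y(z/|z|)$. By
Proposition \ref{prop-eig}, $Y$ is an eigenfunction with eigenvalue
$m_0^2+m_0(N-2s)$, and $m_0$ is odd if $N=1$.

It remains to undo the shear. Replacing $\la$ by $2\la$ in Theorem \ref{thm-W}
and using the homogeneity of $\widehat P$, we see that
$E_\la:=\la^{-m_0}W_\la-\widehat P\to0$ in $H^1(B_2^+,t^{1-2s})$. We have
\[
\la^{-m_0}U(\la\,\cdot)=E_\la\circ\Gamma_\la+\widehat P\circ\Gamma_\la,\qquad
\Gamma_\la(z):=z-\la^{-1}g(\la x')e_N.
\]
The maps $\Gamma_\la$ preserve $d\omega$ and converge to the identity in
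$C^1(\overline{B_1})$. Hence $E_\la\circ\Gamma_\la\to0$ in
$H^1(B_1^+,t^{1-2s})$. The function $\widehat P$ is locally Lipschitz, and
smooth outside $\{x_N=0\}$, so $\widehat P\circ\Gamma_\la\to\widehat P$ in the
same space by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-u}]
We apply Theorem \ref{thm-U} to the extension $U$ of $u$ and take traces, using
(b). The limit $\widehat P(\cdot,0)$ is not identically zero by Proposition
\ref{prop-eig}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $u$ vanishes to infinite order, then $\la^{-m}u(\la\,\cdot)\to0$ uniformly
in $B_1'$ for every $m$. By Theorem \ref{thm-u}, this is impossible unless
$u\equiv0$. Part (ii) follows in the same way from Theorem \ref{thm-U}.
\end{proof}

\begin{remark}
Since $g$ is differentiated only once, the argument also covers
$g\in C^{1,\alpha}$ with $\alpha\in(0,1)$. In that case choose $K$ with
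$|g(x')-x'\cdot\nabla g(x')|\le\frac K2|x'|^{1+\alpha}$ near $0$, and put
\begin{gather*}
\chi:=Kx_N|z|^{\alpha-1},\qquad
\xi:=(1+(\alpha-1)\chi)\,z+K|z|^{1+\alpha}e_N,\\
\sigma:=|z|^2e^{2\chi},\qquad X:=\frac{|z|^2}{|\xi|^2}\,\xi,\qquad
\mu:=\frac{|\xi|^2}{|z|^2}\,e^{2\chi},\qquad
b:=\frac{|z|^2}{|\xi|^2}\,(1+(\alpha-1)\chi).
\end{gather*}
In a small ball, $\sigma$, $X$ and $\mu X$ are of class $C^1$, while $\mu$ and
$b$ are continuous. The computations of Proposition \ref{prop-X} give
\eqref{X1}, \eqref{X2}, and \eqref{X3} with $O(|z|^\alpha)$ in place of
$O(|z|)$. The rest is unchanged, with errors $O(r^\alpha)$ and $O(\la^\alpha)$
in place of $O(r)$ and $O(\la)$, and with $\delta:=\min\{\alpha,2s-N/p\}$.
\end{remark}

\appendix
\section{Polynomial solutions on the half-ball}\label{app}

If $P\in\cP$, then $t^{1-2s}\partial_tP=O(t^{2-2s})$. So, for every Lipschitz
function $F$, Green's formula reads
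\begin{equation}\label{green}
\int_{B_1^+}\nabla P\cdot\nabla F\,d\omega=-\int_{B_1^+}F\,LP\,d\omega
+\int_{\mathbb S^+}t^{1-2s}F\,(z\cdot\nabla P)\,dS.
\end{equation}
The next proof adapts the usual one for harmonic polynomials, see
\cite[Chapter 5]{ABR}.

\begin{proposition}\label{prop-dec}
The orthogonal decomposition \eqref{dec} holds.
\end{proposition}

\begin{proof}
Let $P\in\cP_m$ and $F\in\cP$. Both are odd in $x_N$, so \eqref{green} gives
\[
2\langle\widehat P,\widehat F\rangle=m\int_{\mathbb S^+}t^{1-2s}PF\,dS.
\]
This is zero if $F=0$ on $\mathbb S^+$. It is also zero if $F\in\cP_l$ with
$l\ne m$, as we see by exchanging $P$ and $F$. Thus the spaces in \eqref{dec}
are mutually orthogonal.

We claim that their sum contains $\widehat F$ for every $F\in\cP$. Let $F$ have
degree $l$. The linear map $F_1\mapsto L\big((1-|z|^2)F_1\big)$ sends the
finite dimensional space $\{F_1\in\cP:\deg F_1\le l-2\}$ into itself. It is
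injective, by \eqref{green} with both functions equal to $(1-|z|^2)F_1$. Hence
it is onto, and there is $F_1\in\cP$ such that $P:=F-(1-|z|^2)F_1$ satisfies
$LP=0$. Each homogeneous component of $P$ belongs to some $\cP_m$, which proves
the claim.

It remains to check that $\{\widehat F:F\in\cP\}$ is dense in $\cV$. If $\phi$
is smooth, then $\phi(x,\sqrt{t^2+\varepsilon^2})$ is smooth and even in $t$,
and it tends to $\phi$ in $H^1(B_1^+,t^{1-2s})$ as $\varepsilon\to0$ by
dominated convergence. By (a) and the Weierstrass theorem in
$C^1(\overline{B_1})$, every $V\in\cV$ is therefore a limit in this space of
polynomials $F_i$ which are even in $t$. The polynomials
$F_i(x',x_N,t)-F_i(x',-x_N,t)$ belong to $\cP$, and they converge to $V$ in
$H^1(B_1^+\cap\{x_N<0\},t^{1-2s})$.
\end{proof}

\begin{proposition}\label{prop-eig}
Let $P\in\cP_m\setminus\{0\}$. Then $Y:=P|_{\mathbb S^+}$ is an eigenfunction
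of \eqref{eig} with eigenvalue $m^2+m(N-2s)$, and
$\widehat P(\cdot,0)\not\equiv0$. If $N=1$, then $m$ is odd.
\end{proposition}

\begin{proof}
Let $\psi\in C^\infty(\overline{\mathbb S^+})$ and take $F=|z|\psi(z/|z|)$ in
\eqref{green}. In polar coordinates we obtain
\[
\frac1{m+n-1}\int_{\mathbb S^+}\theta_{N+1}^{1-2s}
\big(mY\psi+\nabla_{\mathbb S}Y\cdot\nabla_{\mathbb S}\psi\big)\,dS
=m\int_{\mathbb S^+}\theta_{N+1}^{1-2s}Y\psi\,dS.
\]
By density, this gives \eqref{eig} with $\Lambda=m(m+n-2)=m^2+m(N-2s)$.

Let $t^{2l}P_0(x)$, with $P_0\not\equiv0$, be the term of $P$ of lowest order
in $t$. If $l\ge1$, the coefficient of $t^{2l-2}$ in $LP$ is
$4l(l-s)P_0\not\equiv0$, which is impossible. Hence $P(\cdot,0)\not\equiv0$,
and $\widehat P(\cdot,0)\not\equiv0$ because $P$ is odd in $x_N$. Finally, if
$N=1$, every monomial which is odd in $x_1$ and even in $t$ has odd degree.
\end{proof}

\begin{thebibliography}{99}

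\bibitem{AE} V. Adolfsson, L. Escauriaza, \emph{$C^{1,\alpha}$ domains and
unique continuation at the boundary}, Comm. Pure Appl. Math. 50 (1997),
935--969.

\bibitem{ABR} S. Axler, P. Bourdon, W. Ramey, \emph{Harmonic function theory},
2nd ed., Springer, 2001.

\bibitem{BG} A. Banerjee, N. Garofalo, \emph{Quantitative uniqueness for
elliptic equations at the boundary of $C^{1,Dini}$ domains}, arXiv:1605.02363.

\bibitem{Be} L. Bers, \emph{Local behavior of solutions of general linear
elliptic equations}, Comm. Pure Appl. Math. 8 (1955), 473--496.

\bibitem{CSt} L. Caffarelli, P. R. Stinga, \emph{Fractional elliptic equations,
Caccioppoli estimates and regularity}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 33 (2016), 767--807.

\bibitem{CDDS} A. Capella, J. D\'avila, L. Dupaigne, Y. Sire, \emph{Regularity
of radial extremal solutions for some non-local semilinear equations}, Comm.
Partial Differential Equations 36 (2011), 1353--1384.

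\bibitem{Ch} S.-K. Chua, \emph{Extension theorems on weighted Sobolev spaces},
Indiana Univ. Math. J. 41 (1992), 1027--1076.

\bibitem{Co} C. V. Coffman, \emph{Asymptotic behavior of solutions of ordinary
difference equations}, Trans. Amer. Math. Soc. 110 (1964), 22--51.

\bibitem{DDHM} C. De Lellis, G. De Philippis, J. Hirsch, A. Massaccesi,
\emph{On the boundary behavior of mass-minimizing integral currents}, Mem.
Amer. Math. Soc. 291 (2023); announced in arXiv:1802.07496.

\bibitem{DFS} A. De Luca, V. Felli, G. Siclari, \emph{Strong unique
continuation from the boundary for the spectral fractional Laplacian},
arXiv:2301.11677 (2023).

\bibitem{DFV22} A. De Luca, V. Felli, S. Vita, \emph{Strong unique continuation
and local asymptotics at the boundary for fractional elliptic equations}, Adv.
Math. 400 (2022), 108279.

\bibitem{DFV26} A. De Luca, V. Felli, S. Vita, \emph{Edge asymptotics for
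weighted Robin equations on cylinders with applications to spectral fractional
Laplacians}, arXiv:2607.29547 (2026).

\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, \emph{Hitchhiker's guide
to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{FF} M. M. Fall, V. Felli, \emph{Unique continuation property and local
asymptotics of solutions to fractional elliptic equations}, Comm. Partial
Differential Equations 39 (2014), 354--397.

\bibitem{FS} V. Felli, G. Siclari, \emph{Sobolev-type regularity and
Pohozaev-type identities for some degenerate and singular problems}, Atti
Accad. Naz. Lincei Rend. Lincei Mat. Appl. 33 (2022), 553--574.

\bibitem{GL} N. Garofalo, F.-H. Lin, \emph{Monotonicity properties of
variational integrals, $A_p$ weights and unique continuation}, Indiana Univ.
Math. J. 35 (1986), 245--268.

\bibitem{Han} Q. Han, \emph{Singular sets of solutions to elliptic equations},
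Indiana Univ. Math. J. 43 (1994), 983--1002.

\bibitem{JLX} T. Jin, Y. Y. Li, J. Xiong, \emph{On a fractional Nirenberg
problem, part I: blow up analysis and compactness of solutions}, J. Eur. Math.
Soc. 16 (2014), 1111--1171.

\bibitem{KZ} C. Kenig, Z. Zhao, \emph{Expansion of harmonic functions near the
boundary of Dini domains}, Rev. Mat. Iberoam. 38 (2022), 2117--2152.

\bibitem{KL} D. Kriventsov, Z. Li, \emph{Asymptotic expansions for harmonic
functions at conical boundary points}, Rev. Mat. Iberoam. 41 (2025), 837--866.

\bibitem{Kuf} A. Kufner, \emph{Weighted Sobolev spaces}, Wiley, 1985.

\bibitem{Ku} I. Kukavica, \emph{Quantitative uniqueness and vortex degree
estimates for solutions of the Ginzburg--Landau equation}, Electron. J.
Differential Equations 2000, No. 61.

\bibitem{KN} I. Kukavica, K. Nystr\"om, \emph{Unique continuation on the
boundary for Dini domains}, Proc. Amer. Math. Soc. 126 (1998), 441--446.

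\bibitem{Li} Z. Li, \emph{Unique continuation for Neumann problems via
Weiss-type monotonicity formulas}, arXiv:2612.29179 (2026).

\bibitem{Pr} H. Prasad, \emph{Strong unique continuation for fractional
Schr\"odinger operators}, arXiv:2608.30232 (2026).

\bibitem{Ru} A. R\"uland, \emph{Unique continuation for fractional
Schr\"odinger equations with rough potentials}, Comm. Partial Differential
Equations 40 (2015), 77--114.

\bibitem{STV} Y. Sire, S. Terracini, S. Vita, \emph{Liouville type theorems and
regularity of solutions to degenerate or singular problems part I: even
solutions}, Comm. Partial Differential Equations 46 (2021), 310--361.

\bibitem{ST} P. R. Stinga, J. L. Torrea, \emph{Extension problem and Harnack's
inequality for some fractional operators}, Comm. Partial Differential Equations
35 (2010), 2092--2122.

\bibitem{Wa} A. Wagner, \emph{Poho\v zaev's identity from a variational
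viewpoint}, J. Math. Anal. Appl. 266 (2002), 149--159.

\bibitem{Yu} H. Yu, \emph{Unique continuation for fractional orders of elliptic
equations}, Ann. PDE 3 (2017), Paper No. 16.

\end{thebibliography}

\end{document}
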